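# A short proof of the higher order Calderón–Zygmund estimates for the planar $p$-Laplace equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balci, Diening and Weimar proved that, in the plane and for $p\ge2$, Besov and Triebel–Lizorkin regularity of any order $s<1$ passes from $F$ to the flux $|\nabla u|^{p-2}\nabla u$ of a solution of $\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\operatorname{div}F$. We give a short proof of the full theorem from textbook elliptic theory. It never distinguishes between a degenerate and a non-degenerate regime. The main step is a comparison estimate for the flux that holds on every disc.

## 1. Introduction

### The theorem

Let $2\le p<\infty$, $p'=p/(p-1)$ and $A(\xi)=|\xi|^{p-2}\xi$. We write $\langle g\rangle_U$ for the mean of $g$ over $U$, and put

$$
\|g\|_{\gamma,U}=\big\langle |g|^\gamma\big\rangle_U^{1/\gamma},
\qquad
E(g;U)=\|g-\langle g\rangle_U\|_{p',U},
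$$

with the essential supremum when $\gamma=\infty$.

Let $0<s<1$ and $0<\rho,q\le\infty$. Let $\mathbf X$ stand for $\mathbf B^s_{\rho,q}$ or, if $\rho<\infty$, for $\mathbf F^s_{\rho,q}$. For a disc $B$ of radius $R$ and a function $k\ge0$ on $B\times(0,\infty)$, set

$$
N_B(k)=
\begin{cases}
R^s\,\Big\|\,t^{-s}\|k(\cdot,t)\|_{\rho,B}\Big\|_{L^q(dt/t)}, & \mathbf X=\mathbf B^s_{\rho,q},\\[2mm]
R^s\,\Big\|\,\|t^{-s}k(\cdot,t)\|_{L^q(dt/t)}\Big\|_{\rho,B}, & \mathbf X=\mathbf F^s_{\rho,q}.
\end{cases}
$$

We use the same scale-invariant seminorms as [4, Section 4.1]:

$$
|g|_{\mathbf X(B)}=N_B(k_g),\qquad k_g(x,t)=E\big(g;B_t(x)\cap B\big)\,\mathbf 1_{(0,R)}(t).
$$

By Triebel's characterization [19], these describe the usual Besov spaces if $s>2(1/\rho-1/p')_+$. They describe the usual Triebel–Lizorkin spaces if also $s>2(1/q-1/p')_+$. These two conditions are assumed in [4]. They serve only to identify the spaces and are not used below.

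**Theorem 1** (Balci–Diening–Weimar [4, Theorem 4.1]). *Let $\Omega\subset\mathbb R^2$ be open and $F\in L^{p'}(\Omega;\mathbb R^2)$. Let $u\in W^{1,p}(\Omega)$ be a weak solution of*

$$
\operatorname{div}A(\nabla u)=\operatorname{div}F. \tag{1}
$$

*Then for every disc $B$ with $2B\subset\Omega$,*

$$
|A(\nabla u)|_{\mathbf X(B)}\le C\,|F|_{\mathbf X(2B)}+C\,E\big(A(\nabla u);2B\big), \tag{2}
$$

*where $C$ depends only on $p,s,\rho,q$.*

### Previous work

The only proof I know of is the original one. It has two long parts, followed by a summation over scales.

The first part [4, Section 2] shows that the mean oscillation of the flux of a $p$-harmonic function decays with every exponent $\beta<1$. It iterates an alternative between degenerate and non-degenerate discs, and it uses four substantial results:

- a gradient Hölder exponent strictly larger than $1/(p-1)$, from Baernstein–Kovalev [3] and Araújo–Teixeira–Urbano [1];
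- the excess decay theorem of [10];
- the non-degenerate decay theorem of [9];
- the reverse Hölder inequality of [8].

The second part [4, Section 3] builds on [6] and carries the decay over to (1). It uses a second such alternative, two comparison problems, shifted Orlicz functions, and a covering argument for the set where $\nabla u$ is far from its mean.

More is now known about the homogeneous equation. Manfredi, Sobral, Teixeira and Urbano [17] bound $C^{1,\beta}$ and higher norms of the flux of a planar $p$-harmonic function $h$, $p>2$, in terms of $\|\nabla h\|_{L^p}$. They use the Iwaniec–Manfredi theorem [13] and compactness. Ma, Wang and Zhu [16, Lemma 4.1] show by rescaling and Schauder estimates that a $C^{1,1/(p-1)}$ bound for $h$ gives a bound for $|\nabla h|^{p-2}|D^2h|$.

For the inhomogeneous equation, De Filippis, Kuusi and Mingione [7] prove that $\operatorname{div}A(\nabla u)\in L^\gamma_{\rm loc}$ implies $A(\nabla u)\in W^{1,\gamma}_{\rm loc}$ for $1<\gamma<2+\sigma_0$, with some $\sigma_0>0$. None of these results contains Theorem 1.

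### What is new

We replace the two long parts by direct proofs of the following statements.

**Proposition 2** (flux comparison). *Let $u\in W^{1,p}(B)$ solve (1) in a disc $B$, with $F\in L^{p'}(B;\mathbb R^2)$. Let $h$ be the $p$-harmonic function with $u-h\in W^{1,p}_0(B)$. Then for every $\varepsilon>0$,*

$$
\|A(\nabla u)-A(\nabla h)\|_{p',B}\le\varepsilon\,E\big(A(\nabla u);B\big)+C(p,\varepsilon)\,E(F;B).
$$

**Proposition 3** (Lipschitz bound). *Let $h\in W^{1,p}(B)$ be $p$-harmonic in a disc $B$ of radius $R$. Then for every $S\in\mathbb R^2$,*

$$
R\,\operatorname{Lip}\big(A(\nabla h);\tfrac14B\big)\le C(p)\,\|A(\nabla h)-S\|_{1,B}.
$$

Proposition 2 is the main new step. The idea of linearizing $A$ and applying linear $L^{p'}$ theory comes from [4, 6]. In [4] it is applied, on non-degenerate discs only, to the difference between $u$ and the solution of a linear problem. We apply it to $u-h$ instead. The superlinear part of the linearization error is then $|\nabla(u-h)|^{p-1}$, which the basic energy estimate controls on every disc. A flux comparison of similar shape, in $L^1$ and for measure data, appears in [2].

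For Proposition 3, Morrey's classical exponent $1/(p-1)$ turns out to be enough, and we prove it in a few lines. We then use the same rescaling as [16, Lemma 4.1], arranged so that an arbitrary constant $S$ can be subtracted. Lipschitz continuity of the flux is not new; the point is the elementary proof and the form of the right-hand side. The choice $S=\langle A(\nabla h)\rangle_B$ gives [4, Theorem 2.2] with the endpoint exponent $\beta=1$, which was posed as a question in [4, Section 2.7].

The final passage from oscillation decay to (2) follows the idea of [4]. No result of [4] is used.

## 2. Standard tools

Unless stated otherwise, constants $C$ depend only on $p$ and on their subscripts. Matrices carry the operator norm, and $[\,\cdot\,]_{\alpha,U}$ is the $C^{0,\alpha}$ seminorm on $U$. Besides the Sobolev–Poincaré and Wirtinger inequalities, we use four classical facts.

**(T1) Constant-coefficient $L^{p'}$ estimate.** Let $L=I+(p-2)\,n\otimes n$ with a constant unit vector $n$. If $z\in W^{1,p}_0(B)$, $G\in L^{p'}(B;\mathbb R^2)$ and $\operatorname{div}(L\nabla z)=\operatorname{div}G$, then

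$$
\|\nabla z\|_{p',B}\le C\|G\|_{p',B}.
$$

This is the dual form of the $W^{1,p}_0$ estimate for the linear Dirichlet problem [11, Section 7.1]. By rotation and scaling, $C$ is independent of $n$ and $B$.

**(T2) Interior Schauder estimate** [12, Theorem 6.2]. Let $0<\alpha<1$, and let $w$ be a smooth solution of $\operatorname{tr}(aD^2w)=0$ in $B_r(x)$. Suppose that $a$ is symmetric, $I\le a\le KI$ and $r^\alpha[a]_{\alpha,B_r(x)}\le\Lambda$. Then

$$
|D^2w(x)|\le C_{\alpha,K,\Lambda}\,r^{-2}\sup_{B_r(x)}|w|.
$$

**(T3) Dirichlet growth lemma** [12, Theorem 7.19]. Let $0<\alpha<1$ and $g\in C^1(B_1)$. If $\int_{B_r(x)}|Dg|^2\le\Lambda^2r^{2\alpha}$ for all $x\in B_{1/2}$ and $r\le\frac14$, then $[g]_{\alpha,B_{1/2}}\le C_\alpha\Lambda$.

**(T4) Smoothness for regular variational problems** ([14, Chapters 4–5]; see also [15]). For $\mu>0$, the minimizer of $\int_B(\mu^2+|\nabla v|^2)^{p/2}$ with given $W^{1,p}$ boundary values is smooth in $B$. We use this only qualitatively.

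We also need some elementary inequalities. The functional $E(\cdot\,;U)$ is a seminorm, and $E(g;U)\le2\|g-c\|_{p',U}$ for every constant $c$. Hence

$$
E(g;U)\le2\big(|U'|/|U|\big)^{1/p'}E(g;U')\qquad\text{if }U\subset U'. \tag{3}
$$

For vectors $P,Q$ in any Euclidean space,

$$
(A(P)-A(Q))\cdot(P-Q)=\tfrac12\big(|P|^{p-2}+|Q|^{p-2}\big)|P-Q|^2+\tfrac12\big(|P|^{p-2}-|Q|^{p-2}\big)\big(|P|^2-|Q|^2\big).
$$

The last term is nonnegative, so

$$
|P-Q|^p\le C\,(A(P)-A(Q))\cdot(P-Q), \tag{4}
$$

$$
|Q|^{p-2}|P-Q|+|P-Q|^{p-1}\le C\,|A(P)-A(Q)|. \tag{5}
$$

For $p=2$, Proposition 2 is the energy estimate for $u-h$, and Proposition 3 is the interior gradient estimate for the harmonic map $\nabla h-S$. We therefore assume $p>2$ in Sections 3 and 4.

## 3. Proof of Proposition 2

The map $A$ is a $C^1$ bijection of $\mathbb R^2$, with $DA(0)=0$ and

$$
DA(Q)=|Q|^{p-2}\Big(I+(p-2)\frac{Q\otimes Q}{|Q|^2}\Big)\qquad(Q\neq0).
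$$

For every $\delta>0$ and all vectors $Q,Y$,

$$
|DA(Q+Y)-DA(Q)|\le\delta|Q|^{p-2}+C_\delta|Y|^{p-2}. \tag{6}
$$

Indeed, by continuity and homogeneity there is $\lambda=\lambda(p,\delta)>0$ such that the left side is at most $\delta|Q|^{p-2}$ when $|Y|\le\lambda|Q|$. When $|Y|>\lambda|Q|$, it is at most $C(1+1/\lambda)^{p-2}|Y|^{p-2}$.

Write $\|\cdot\|=\|\cdot\|_{p',B}$ and $z=u-h$. After subtracting a constant from $F$ we have $\|F\|=E(F;B)$. The two equations give

$$
\operatorname{div}\big(A(\nabla u)-A(\nabla h)\big)=\operatorname{div}F. \tag{7}
$$

Testing (7) with $z$ and using (4), we get $\|\nabla z\|_{p,B}^p\le C\|F\|\,\|\nabla z\|_{p,B}$. That is,

$$
\big\||\nabla z|^{p-1}\big\|\le C\|F\|. \tag{8}
$$

Choose $Q$ with $A(Q)=\langle A(\nabla u)\rangle_B$, and write

$$
A(\nabla u)-A(\nabla h)=DA(Q)\nabla z+H,
\qquad
H=\int_0^1\big(DA(\nabla u-t\nabla z)-DA(Q)\big)\nabla z\,dt. \tag{9}
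$$

Apply (6), then Young's inequality with exponents $\frac{p-1}{p-2}$ and $p-1$, and then (5). This gives, pointwise,

$$
\begin{aligned}
|H|&\le\delta|Q|^{p-2}|\nabla z|+C_\delta\big(|\nabla u-Q|^{p-2}+|\nabla z|^{p-2}\big)|\nabla z|\\
&\le\delta|Q|^{p-2}|\nabla z|+\delta\,|A(\nabla u)-A(Q)|+C_\delta|\nabla z|^{p-1}.
\end{aligned}
$$

Put $M=|Q|^{p-2}\|\nabla z\|$, which is finite because $p'\le p$. Taking norms and using (8), we obtain

$$
\|H\|\le\delta M+\delta\,E\big(A(\nabla u);B\big)+C_\delta\|F\|. \tag{10}
$$

By (7) and (9), $\operatorname{div}(DA(Q)\nabla z)=\operatorname{div}(F-H)$. So (T1) gives $M\le C(\|F\|+\|H\|)$; this is trivial if $Q=0$. Together with (10),

$$
M+\|H\|\le C\delta M+C\delta\,E\big(A(\nabla u);B\big)+C_\delta\|F\|,
$$

where $C$ does not depend on $\delta$. For small $\delta$ the term $C\delta M$ can be absorbed on the left. Finally, (9) gives

$$
\|A(\nabla u)-A(\nabla h)\|\le(p-1)M+\|H\|.
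$$

The proposition follows by choosing $\delta$ small in terms of $p$ and $\varepsilon$. ∎

## 4. Proof of Proposition 3

The following lemma is the only place where the dimension matters. The argument is Morrey's [18]. Its use for $p$-harmonic functions goes back to Bojarski and Iwaniec [5].

**Lemma 4.** *Let $K>1$ and $\alpha=1/K$. Let $w\in C^\infty(B_1)\cap W^{1,1}(B_1)$ solve $\operatorname{tr}(aD^2w)=0$, where $a(x)$ is symmetric and $I\le a\le KI$. Then*

$$
\sup_{B_{1/2}}|\nabla w|+[\nabla w]_{\alpha,B_{1/2}}\le C_K\|\nabla w\|_{1,B_1}.
$$

*Proof.* Constants in this proof depend on $K$, and subscripts on $w$ denote derivatives. Put

$$
J=-\det D^2w=(w_1w_{12})_2-(w_1w_{22})_1.
$$

At a given point, in an orthonormal eigenbasis of $D^2w$, the equation reads $a_{11}\lambda_1+a_{22}\lambda_2=0$ with $a_{11},a_{22}\in[1,K]$. So the eigenvalues satisfy $\lambda_1\lambda_2\le0$ and $\max|\lambda_i|\le K\min|\lambda_i|$. Therefore

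$$
J\le|D^2w|^2\le KJ. \tag{11}
$$

We may assume that $w$ has mean zero. Fix $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3/4}$. Let $Y_1=\|\eta\nabla w\|_{L^2}$ and $Y_2=\|\eta^2D^2w\|_{L^2}$. Integration by parts gives

$$
Y_2^2\le K\int\eta^4J\le CY_1Y_2,
\qquad
Y_1^2=-\int w\operatorname{div}(\eta^2\nabla w)\le C\|w\|_{2,B_1}(Y_1+Y_2).
$$

With the planar Sobolev–Poincaré inequality, these yield

$$
Y_2\le CY_1\le C\|w\|_{2,B_1}\le C\|\nabla w\|_{1,B_1}. \tag{12}
$$

For $x\in B_{1/2}$ and $0<r\le\frac14$, let $\Phi(r)=\int_{B_r(x)}J$. Use polar coordinates $(r,\varphi)$ about $x$, and let $c$ be the mean of $w_1$ on $\partial B_r(x)$. By Stokes' theorem, the Cauchy–Schwarz and Wirtinger inequalities, and (11),

$$
\Phi(r)=-\int_0^{2\pi}(w_1-c)\,\partial_\varphi w_2\,d\varphi
\le\frac12\int_0^{2\pi}|\partial_\varphi\nabla w|^2\,d\varphi
\le\frac{Kr^2}{2}\int_0^{2\pi}J\,d\varphi
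=\frac{Kr}{2}\,\Phi'(r).
$$

Thus $r^{-2\alpha}\Phi(r)$ is nondecreasing, and

$$
\int_{B_r(x)}|D^2w|^2\le K\Phi(r)\le K(4r)^{2\alpha}\Phi(\tfrac14)\le Cr^{2\alpha}Y_2^2.
$$

Now (T3) and (12) bound $[\nabla w]_{\alpha,B_{1/2}}$. The supremum of $|\nabla w|$ on $B_{1/2}$ is at most this seminorm plus the mean of $|\nabla w|$ on $B_{1/2}$. ∎

*Proof of Proposition 3.* By translation and scaling, take $B=B_1$. Write $S=A(Q)$ and $\alpha=1/(p-1)$.

**Step 1: regularization.** For $0<\mu\le1$ let $A_\mu(\xi)=(\mu^2+|\xi|^2)^{(p-2)/2}\xi$. Let $v=v_\mu\in h+W^{1,p}_0(B)$ be the smooth minimizer from (T4), so that $\operatorname{div}A_\mu(\nabla v)=0$.

Apply (4) in $\mathbb R^3$ to $(\nabla v,\mu)$ and $(\nabla h,\mu)$, and test both equations with $v-h$:

$$
\begin{aligned}
\int_B|\nabla(v-h)|^p&\le C\int_B\big(A_\mu(\nabla v)-A_\mu(\nabla h)\big)\cdot\nabla(v-h)\\
&=C\int_B\big(A(\nabla h)-A_\mu(\nabla h)\big)\cdot\nabla(v-h).
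\end{aligned}
$$

By dominated convergence, $A_\mu(\nabla h)\to A(\nabla h)$ in $L^{p'}(B)$ as $\mu\to0$. Hölder's inequality then shows that $\nabla v_\mu\to\nabla h$ in $L^p(B)$.

**Step 2: the derivative bound.** Put $m=(\mu^2+|\nabla v|^2)^{1/2}$. The equation for $v$ is

$$
\operatorname{tr}(aD^2v)=0,\qquad a=I+(p-2)\,\frac{\nabla v}{m}\otimes\frac{\nabla v}{m},
$$

and $I\le a\le(p-1)I$. This linear equation still holds if an affine function is subtracted from $v$. Lemma 4, applied to $v(x)-Q\cdot x$, gives

$$
\omega:=\sup_{B_{1/2}}|\nabla v-Q|+[\nabla v]_{\alpha,B_{1/2}}\le C\|\nabla v-Q\|_{1,B}. \tag{13}
$$

Fix $x\in B_{1/4}$, let $m_0=m(x)>0$, and define $r$ by

$$
r^\alpha=\frac{m_0}{4(m_0+\omega)}.
$$

Then $r\le\frac14$ and $\omega r^\alpha\le m_0/4$. So $B_r(x)\subset B_{1/2}$, and $m\ge m_0/2$ on $B_r(x)$. Since

$$
\Big|\frac{\nabla v(y)}{m(y)}-\frac{\nabla v(y')}{m(y')}\Big|\le\frac{2\,|\nabla v(y)-\nabla v(y')|}{m(y)},
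$$

it follows that $r^\alpha[a]_{\alpha,B_r(x)}\le C\omega r^\alpha/m_0\le C$.

The difference between $v$ and its first-order Taylor polynomial at $x$ is at most $\omega r^{1+\alpha}$ in modulus on $B_r(x)$. Applying (T2) to this difference gives

$$
|D^2v(x)|\le C\omega\,r^{\alpha-1}=C\omega\,(r^\alpha)^{-(p-2)}\le C\omega\Big(\frac{m_0+\omega}{m_0}\Big)^{p-2}.
$$

Now $|DA_\mu(\nabla v(x))|\le(p-1)m_0^{p-2}$, so the denominator cancels in the chain rule. Using also $m_0\le\mu+|Q|+\omega$, we find

$$
\big|D\big(A_\mu(\nabla v)\big)\big|\le C\omega\,(\mu+|Q|+\omega)^{p-2}\qquad\text{on }B_{1/4}. \tag{14}
$$

**Step 3: the limit.** Along a sequence $\mu\to0$ we have $A_\mu(\nabla v_\mu)\to A(\nabla h)$ almost everywhere. By Step 1, (13) and (14), $A(\nabla h)$ has a Lipschitz representative on $B_{1/4}$ with

$$
\operatorname{Lip}\big(A(\nabla h);B_{1/4}\big)\le C\Big(|Q|^{p-2}\|\nabla h-Q\|_{1,B}+\|\nabla h-Q\|_{1,B}^{p-1}\Big).
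$$

By Jensen's inequality and (5), the right side is at most $C\|A(\nabla h)-A(Q)\|_{1,B}$. ∎

## 5. Proof of Theorem 1

Write $\sigma=A(\nabla u)$.

**Step 1: decay over one scale.** Let $B'\subset\Omega$ be a disc and $0<\theta\le\frac14$. Let $h$ be $p$-harmonic in $B'$ with $u-h\in W_0^{1,p}(B')$, and put $\tau=A(\nabla h)$. Proposition 3 with $S=\langle\sigma\rangle_{B'}$ gives

$$
\begin{aligned}
E(\sigma;\theta B')&\le E(\tau;\theta B')+2\|\sigma-\tau\|_{p',\theta B'}\\
&\le C\theta\,\|\tau-\langle\sigma\rangle_{B'}\|_{p',B'}+2\theta^{-2/p'}\|\sigma-\tau\|_{p',B'}\\
&\le C\theta\,E(\sigma;B')+C\theta^{-2/p'}\|\sigma-\tau\|_{p',B'}.
\end{aligned}
$$

Proposition 2 with $\varepsilon=\theta^{1+2/p'}$ now yields

$$
E(\sigma;\theta B')\le C_0\,\theta\,E(\sigma;B')+C_\theta\,E(F;B'), \tag{15}
$$

where $C_0$ depends only on $p$. Since $s<1$, we can fix $\theta$ so small that $C_0\theta\le\frac12\theta^s$. From now on constants may depend on $p,s,\rho,q$.

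**Step 2: iteration.** Let $B$ have radius $R$, with $2B\subset\Omega$. For $x\in B$ and $0<t<R$ we have $B_t(x)\subset2B$, and we put

$$
e(x,t)=E\big(\sigma;B_t(x)\big),\qquad f(x,t)=E\big(F;B_t(x)\big).
$$

For $t\ge R$ put $e=f=0$. Finally let

$$
k(x,t)=f(x,t/\theta)+E(\sigma;2B)\,\mathbf 1_{[\theta R,R)}(t).
$$

Then for all $x\in B$ and $t>0$,

$$
e(x,t)\le\tfrac12\theta^s\,e(x,t/\theta)+C\,k(x,t).
$$

This follows from (15) if $t<\theta R$ and from (3) if $\theta R\le t<R$. It is trivial if $t\ge R$. Since $e(x,\theta^{-j}t)=0$ for large $j$, iteration gives

$$
e(x,t)\le C\sum_{j\ge0}2^{-j}\,\theta^{js}\,k(x,\theta^{-j}t). \tag{16}
$$

**Step 3: taking norms.** Write $N=N_B$ and $\kappa=\min\{1,\rho,q\}$. In both the Besov and the Triebel–Lizorkin case, $N$ has two properties.

- The function $\theta^{js}k(x,\theta^{-j}t)$ has the same value of $N$ as $k$, because $dt/t$ is dilation invariant.
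- For nonnegative $k_j$ we have $N(\sum_jk_j)^\kappa\le\sum_jN(k_j)^\kappa$. This follows from $(\sum_jk_j)^\kappa\le\sum_jk_j^\kappa$ and Minkowski's inequality with the exponents $\rho/\kappa\ge1$ and $q/\kappa\ge1$.

Also $N(\mathbf 1_{[\theta R,R)})\le\theta^{-s}(\log\frac1\theta)^{1/q}$. So (16) gives

$$
N(e)\le C\Big(\sum_{j\ge0}2^{-j\kappa}\Big)^{1/\kappa}N(k)\le C\,N(f)+C\,E(\sigma;2B). \tag{17}
$$

Let $x\in B$ and $t<R$. Since $B_t(x)\cap2B=B_t(x)$, we have $N(f)\le C|F|_{\mathbf X(2B)}$. Since $B_t(x)\cap B$ contains a disc of radius $t/2$, inequality (3) gives $|\sigma|_{\mathbf X(B)}\le CN(e)$. Thus (17) implies (2). ∎

## 6. Two remarks

**The full quasi-norm.** The same argument bounds the $L^\rho$ part of the quasi-norm. At a Lebesgue point $x\in B$, telescoping the means of $\sigma$ gives

$$
|\sigma(x)-\langle\sigma\rangle_{2B}|\le C\,E(\sigma;2B)+C\sum_{j\ge1}e(x,2^{-j}R).
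$$

By (3), $e(x,2^{-j}R)\le Ce(x,t)$ for $2^{-j}R\le t<2^{1-j}R$. Hence $\|e(\cdot,2^{-j}R)\|_{\rho,B}\le C2^{-js}N(e)$. Summing the $\kappa$-th powers and using (17), we see that $\|\sigma-\langle\sigma\rangle_{2B}\|_{\rho,B}$ is also bounded by the right side of (2). In particular, $F\in\mathbf X(2B)$ implies $A(\nabla u)\in\mathbf X(B)$.

**Higher dimensions and systems.** Estimate (T1) holds for constant-coefficient elliptic systems in $\mathbb R^d$. So the proof of Proposition 2 applies unchanged in every dimension and to vector-valued $u$, with constants that also depend on the dimensions. In Section 5 only the volume ratios change.

Suppose that $p$-harmonic maps in the given setting satisfy

$$
E\big(A(\nabla h);\theta B\big)\le C\theta^{\beta_0}E\big(A(\nabla h);B\big)\qquad(0<\theta\le\tfrac14)
$$

for some $\beta_0\in(0,1]$. Using this in place of Proposition 3 gives (15) with $C_0\theta^{\beta_0}$ in place of $C_0\theta$. Hence (2) holds for all $0<s<\beta_0$. This recovers the extension stated in [4, Remark 4.2].
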